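# Toeplitz algebras on bounded symmetric domains in the full range of the Bergman projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagger characterized the compact and the Fredholm band-dominated operators on Bergman spaces of bounded symmetric domains under a numerical admissibility condition. We remove this condition: it suffices that the Bergman projection be bounded. In this whole range, the band-dominated operators, the Toeplitz algebra and the norm closure of the Toeplitz operators coincide. In particular, an operator is compact exactly when it lies in the Toeplitz algebra and its Berezin transform vanishes at the boundary. The main step is to prove that the set of parameters for which the Bergman projection is bounded is open.

## 1. Introduction

Let $\Omega$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, with rank $r$ and multiplicities $a,b$. Put $m=(r-1)a/2$, so that the genus is $g=2m+b+2$. Let $h$ be the Jordan triple determinant and $\phi_z$ the geodesic symmetry exchanging $0$ and $z$. Distances refer to the Bergman metric.

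Throughout, $\alpha,\nu>-1$, $1<p<\infty$ and $1/p+1/q=1$. Let $dv_\nu=c_\nu h(z,z)^\nu dv$ be the usual probability measure, $L^p_\nu=L^p(v_\nu)$, and $A^p_\nu$ its holomorphic subspace. Put
$$P_\alpha f(z)=\int_\Omega h(z,w)^{-\alpha-g}f(w)\,dv_\alpha(w),$$
$$\mathcal O=\{(\alpha,\nu,p): P_\alpha \text{ extends from } C_c(\Omega)\text{ to a bounded operator on }L^p_\nu\}.$$
The classical case is $\alpha=\nu$.

For $(\alpha,\nu,p)\in\mathcal O$ and $f\in L^\infty$, let $T_f=P_\alpha M_f|_{A^p_\nu}$. The *Toeplitz algebra* $\mathfrak T$ is the closed algebra generated by these operators. The *Berezin transform* of $A\in\mathcal L(A^p_\nu)$ is
$$\mathcal BA(z)=h(z,z)^{\alpha+g}\,\big(A\,h(\cdot,z)^{-\alpha-g}\big)(z).$$

An operator $A$ on $L^p_\nu$ is a *band operator* if, for some $\omega$, we have $1_EA1_F=0$ whenever $\operatorname{dist}(E,F)>\omega$. Norm limits of band operators are *band-dominated*. They form a closed algebra containing the compact operators. An operator $A$ on $A^p_\nu$ is called band-dominated if $AP_\alpha$ is. Its *limit operators* are the weak limits
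$$A_x=\lim_{z\to x}U_zAU_z,\qquad U_zF=(F\circ\phi_z)\,h(z,z)^{(\nu+g)/p}\,h(\cdot,z)^{-2(\nu+g)/p},$$
for $x$ in the Stone–Čech boundary $\beta\Omega\setminus\Omega$.

### Previous results

* Hagger [H19, Theorems A and B] assumes $\alpha=\nu$ and
$$\nu+1>(\max(p,q)-1)\,m.\tag{1}$$
He proves that $A$ is compact if and only if it is band-dominated and $\mathcal BA\to0$ at $\partial\Omega$. He also proves that a band-dominated $A$ is Fredholm if and only if all $A_x$ are invertible. He records the conjecture that "band-dominated" can be replaced by "in $\mathfrak T$" in the compactness theorem, and proves it for $p=2$ under (1). For the ball, the conjecture is a theorem of Suárez [Su] and Mitkovski–Suárez–Wick [MSW].
* Hagger and Seifert [HS] prove abstract limit operator theorems which *assume* that the projection is band-dominated. For $P_\alpha$ this was known when $p(\alpha+1)>\nu+1+m>pm$ [H17].
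* Xia [X] proved that Toeplitz operators are dense in $\mathfrak T$ on $A^2$ of the ball. Wu and Zhao [WZ] treat $A^p$ of the ball. For general $\Omega$, Dewage [De] proved density when $p=2$ and $\alpha=\nu>m-1$, which is again condition (1). The restriction on the weight persists in [DDÓ].

### New results

**Theorem 1.** Let $(\alpha,\nu,p)\in\mathcal O$.

1. $P_\alpha$ is band-dominated on $L^p_\nu$.
2. With $\mathrm{BUC}$ denoting the bounded uniformly continuous functions,
$$\{A\in\mathcal L(A^p_\nu): A\text{ band-dominated}\}=\mathfrak T=\overline{\{T_f:f\in \mathrm{BUC}(\Omega)\}}^{\,\|\cdot\|}.$$
3. $A\in\mathcal L(A^p_\nu)$ is compact if and only if $A\in\mathfrak T$ and $\mathcal BA(z)\to0$ as $z\to\partial\Omega$.
4. $A\in\mathfrak T$ is Fredholm if and only if all its limit operators are invertible. Hence $\operatorname{sp}_{\rm ess}A=\bigcup_{x\in\beta\Omega\setminus\Omega}\operatorname{sp}A_x$.

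The hypothesis is optimal for these definitions: the identity of $A^p_\nu$ can be band-dominated only if $P_\alpha$ is bounded. To cover all of $\mathcal O$, rather than only its interior, we prove the following.

**Theorem 2.** The set $\mathcal O$ is open. In particular, $P_\nu$ is never bounded at an endpoint of its interval of $L^p_\nu$-boundedness.

Determining $\mathcal O$ explicitly is an open problem in higher rank [BBGRS, CP22], and we do not solve it. To my knowledge, openness was known only where the range has been computed.

For comparison, take $\alpha=\nu$ and $r\ge2$.

| Result | Range covered |
|---|---|
| [H19] | $\max(p,q)<1+(\nu+1)/m$ |
| Theorem 1, every $\Omega$ (Lemmas 3 and 7) | at least $\max(p,q)<2+(\nu+1)/m$ |
| Theorem 1, tube type ([BBGR] and Lemma 7) | at least $\max(p,q)<3+(\nu+1)/m$ |

For $\nu=0$, the first range is empty for every higher-rank domain except the three-dimensional Lie ball. So Theorem 1 goes beyond the cited results even for the unweighted Hilbert space $A^2(\Omega)$. The third range contains exponents for which the operator with kernel $|h|^{-\nu-g}$ is unbounded. Finally, by taking $\alpha$ large, Theorem 1 applies to every $\nu>-1$ and every $1<p\le2$.

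Sections 2–4 prove Theorem 2, and Sections 5–8 prove Theorem 1. The letters $c,C$ denote positive constants.

## 2. The Siegel realization

We recall standard facts from [FK, Chapters VI, VII, X], [Lo], [PS] and [CP21]. The domain $\Omega$ is biholomorphic to
$$D=\{z=(u,v)\in V_{\mathbb C}\times W:\ \operatorname{Im}u-\Phi(v,v)\in\Lambda\}.$$
Here $V$ is a simple Euclidean Jordan algebra of rank $r$ and dimension $r(1+m)$, with cone $\Lambda$, trace form $(\cdot|\cdot)$ and unit $e$. The map $\Phi$ is a $\Lambda$-positive Hermitian map on $W=\mathbb C^{rb}$. The base point is $o=(ie,0)$.

A Jordan frame $e_1,\dots,e_r$ gives Peirce decompositions $V=\bigoplus_{i\le j}V_{ij}$ and $W=\bigoplus_jW_j$, with $\Phi(W_i,W_j)\subset(V_{ij})_{\mathbb C}$. Let $\Delta_0=1,\Delta_1,\dots,\Delta_r=\Delta$ be the principal minors. For a vector $\sigma$, put $\Delta_\sigma=\prod_j(\Delta_j/\Delta_{j-1})^{\sigma_j}$. Define
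$$x(z,z')=\frac{u-\bar u'}{2i}-\Phi(v,v'),\qquad B_j(z,z')=\frac{\Delta_j}{\Delta_{j-1}}\big(x(z,z')\big),$$
$$B^\sigma=\prod_jB_j^{\sigma_j},\qquad \rho^\sigma(z)=B^\sigma(z,z).$$
Scalar exponents stand for constant vectors. We call $\sigma\in\mathbb R^r$ **large** if $\sigma_j>g-1$ for all $j$.

We have $2\operatorname{Re}x(z,z')-x(z,z)-x(z',z')\in\overline\Lambda$. Also $\operatorname{Re}B_j>0$, since $1/B_j$ is a diagonal entry of the inverse of a principal block of $x$, and inversion preserves the tube $\{\operatorname{Re}x\in\Lambda\}$. The Schwarz–Pick lemma therefore gives
$$|B^\sigma(\zeta,w)|\asymp|B^\sigma(\zeta,o)|\quad\text{uniformly for }\zeta\in D\text{ and }w\text{ in a compact set}.\tag{2}$$

**Laplace transforms.** Put $m_j=(r-j)a/2$, $\nabla_\sigma(\xi)=\Delta_{-\sigma}(\xi^{-1})$ and $d^*\xi=\Delta(\xi)^{-1-m}d\xi$. For $\operatorname{Re}x\in\Lambda$ and $\operatorname{Re}\sigma_j>m_j$,
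$$\int_\Lambda e^{-(x|\xi)}\nabla_\sigma(\xi)\,d^*\xi=\Gamma_\Lambda(\sigma)\Delta_{-\sigma}(x),\qquad \Gamma_\Lambda(\sigma)=c\prod_j\Gamma(\sigma_j-m_j).\tag{3}$$
For $\xi\in\Lambda$ and $\sigma_j>m-m_j$,
$$\int_\Lambda e^{-(y|\xi)}\Delta_\sigma(y)\,d^*y=c\,\nabla_{-\sigma}(\xi),\qquad \int_We^{-(\Phi(v,v)|\xi)}dv=c\,\Delta(\xi)^{-b}.\tag{4}$$
If $\sigma_1=\dots=\sigma_k=0$, then $\nabla_\sigma(\xi)$ depends only on the component of $\xi$ in $V'_k=\bigoplus_{k<i\le j}V_{ij}$ [FK, Proposition VII.1.5].

**The fibration.** The Heisenberg translations and the lower triangular group generate a group $S$ of affine maps acting simply transitively on $D$. There are positive characters $\chi_j$ with $B_j(\gamma z,\gamma z')=\chi_j(\gamma)B_j(z,z')$. The measure $d\iota=\rho^{-g}dz$ is invariant.

Let $\Pi_k$ be the Peirce projection onto $\bigoplus_{i\le j\le k}(V_{ij})_{\mathbb C}\times\bigoplus_{j\le k}W_j$. The group $S$ permutes the fibres of $\Pi_k$ in $D$. The subgroup $S_k=\{\gamma\in S:\Pi_k\gamma=\Pi_k\}$ acts simply transitively on each fibre. This is Piatetski-Shapiro's fibration. For matrix domains, $\Phi(v,v')=vv'^*$, and $\Pi_k$ keeps the upper left $k\times k$ block of $u$ and the first $k$ rows of $v$.

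For $0\le k<r$, let $X_k$ be the fibre through $o$, so that $D=X_0\supset\dots\supset X_{r-1}$. Each $X_k$ is a convex domain in a complex affine subspace, and
$$B_1=\dots=B_k=1\quad\text{on }X_k\times X_k.$$
Let $\iota_k$ be $\rho^{-g}$ times Lebesgue measure on $X_k$. It is $S_k$-invariant, because $S_k$ acts trivially on the base of the fibration.

**The Cayley transform** $\mathfrak c:\Omega\to D$ satisfies $\mathfrak c(0)=o$ and, with $e$ regarded as a point of the Shilov boundary,
$$B^1(\mathfrak c\zeta,\mathfrak c\omega)=\frac{h(\zeta,\omega)}{h(\zeta,e)\,\overline{h(\omega,e)}}.\tag{5}$$

## 3. Kernels on the fibres

For $s,t\in\mathbb R^r$, define the $S$-invariant kernel
$$R_{s,t}(z,w)=\rho^s(z)\,B^{-s-t}(z,w)\,\rho^t(w).$$
Let $R^{(k)}_{s,t}$ be the corresponding integral operator on $(X_k,\iota_k)$. Its adjoint is $R^{(k)}_{t,s}$. We omit the superscript when $k=0$.

Parts (a) and (b) of the next lemma are classical.

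**Lemma 3.**

(a) If $\sigma_j>m_j$ and $\tau_j>g-1-m_j$ for all $j$, then
$$\int_D|B^{-\sigma-\tau}(\zeta,w)|\,\rho^\tau(\zeta)\,d\iota(\zeta)=C\rho^{-\sigma}(w).$$

(b) If $ps_j>g-1+(p-2)m_j$ and $qt_j>g-1+(q-2)m_j$ for all $j$, then the kernel $|R_{s,t}|$ defines a bounded operator on $L^p(D,\iota)$.

(c) If $\sigma,\tau$ are large, then $B^{-\sigma-\tau}(\cdot,w)\rho^\tau\in L^1(\iota_k)$ for all $w\in D$ and all $k$. Consequently, for large $s,t$, the kernel $|R_{s,t}|$ defines a bounded operator on every $L^p(X_k)$.

*Proof.* (a) By invariance, take $w=o$. Write $\zeta=(x+i(y+\Phi(v,v)),v)$ and represent $B^{-(\sigma+\tau)/2}(\zeta,o)$ by (3). Apply Plancherel's theorem in $x$, then (4) in $v$ and $y$. The integral becomes $c\int_\Lambda e^{-(e|\xi)}\nabla_\sigma(\xi)\,d^*\xi$, which is finite.

(b) The hypotheses allow us to choose
$$\theta_j\in\Big(\frac{g-1-m_j-t_j}{q},\frac{s_j-m_j}{q}\Big)\cap\Big(\frac{g-1-m_j-s_j}{p},\frac{t_j-m_j}{p}\Big).$$
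By (a), Schur's test applies with test function $\rho^\theta$.

(c) By (a) and Fubini's theorem, the integral with $w=o$ is finite on some fibre $\gamma X_k$. It is therefore finite on $X_k$ for $w=\gamma^{-1}o$, and by (2) for every $w$. For large $s,t$, invariance shows that the row and column integrals of $|R_{s,t}|$ on $X_k$ are finite constants. ∎

For large $\tau$, let $H_\tau$ be the space of holomorphic functions in $L^2(X_k,\rho^\tau\iota_k)$. It is nonzero by (c). The maps $F\mapsto\prod_j\chi_j(\gamma)^{\tau_j/2}\,F\circ\gamma$, $\gamma\in S_k$, are unitary on it. Its reproducing kernel is therefore a positive multiple of $B^{-\tau}$ on the diagonal, hence everywhere:
$$\int_{X_k}B^{-\tau}(z,\zeta)F(\zeta)\rho^\tau(\zeta)\,d\iota_k(\zeta)=C_\tau F(z),\qquad F\in H_\tau.\tag{6}$$

In the next lemma, it is essential that $w$ need not lie in $X_k$.

**Lemma 4.** Suppose $s+t$, $t+s'$, $s'+t'$ and $s+t'$ are large. Put $s''=(s'_1,\dots,s'_k,s_{k+1},\dots,s_r)$. There is $c>0$ such that
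$$\int_{X_k}R_{s,t}(z,\zeta)R_{s',t'}(\zeta,w)\,d\iota_k(\zeta)=c\,R_{s'',t'}(z,w)\qquad(z\in X_k,\ w\in D).$$
The integral converges absolutely, locally uniformly in $w$.

*Proof.* On $X_k\times X_k$ we have $R_{s,t}=R_{s'',t}$, so we may assume $s=s''$. Put $\mu=s+t$, $\tau=t+s'$ and $\eta=s'+t'$. Then $\eta+\mu-\tau$ is large, and the first $k$ coordinates of $\mu-\tau$ vanish. Let $F=B^{-\eta}(\cdot,w)$ and
$$I_\mu(z)=\int_{X_k}B^{-\mu}(z,\zeta)F(\zeta)\rho^\tau(\zeta)\,d\iota_k(\zeta).$$
Convergence follows from (2) and Lemma 3(c). It suffices to prove
$$\frac{\Gamma_\Lambda(\mu)}{\Gamma_\Lambda(\tau)}\,I_\mu(z)=C_\tau\,\frac{\Gamma_\Lambda(\eta+\mu-\tau)}{\Gamma_\Lambda(\eta)}\,B^{-\eta-\mu+\tau}(z,w).\tag{7}$$

Suppose first that $\eta-\tau$ is large. Then $F\rho^\tau\in L^1(\iota_k)$ and $F\in H_\tau$. Fix $z$ and put
$$\varphi(\xi)=\int_{X_k}e^{-(x(z,\zeta)|\xi)}F(\zeta)\rho^\tau(\zeta)\,d\iota_k(\zeta).$$
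Then $|\varphi(\xi)|\le Ce^{-(x(z,z)|\xi)/2}$. For $y\in V'_k$, the real translate $z+(y,0)$ lies in $X_k$, and (3) gives
$$\Gamma_\Lambda(\mu)\,I_\mu(z+(y,0))=\int_\Lambda e^{i(y|\xi)/2}\,\nabla_\mu(\xi)\varphi(\xi)\,d^*\xi.$$
The same formula holds with $\tau$ in place of $\mu$, and $I_\tau=C_\tau F$ by (6). By uniqueness of Fourier transforms, the finite measures
$$\Gamma_\Lambda(\tau)^{-1}\nabla_\tau\,\varphi\,d^*\xi\qquad\text{and}\qquad C_\tau\Gamma_\Lambda(\eta)^{-1}\nabla_\eta\,e^{-(x(z,w)|\xi)}\,d^*\xi$$
have the same image under the projection onto $V'_k$. The function $\nabla_{\mu-\tau}$ factors through this projection and is integrable for both measures. Integrating it gives (7).

In general, replace $\eta$ by $\eta+\vartheta$ with $\vartheta\in\mathbb C$. Both sides of (7) are holomorphic in a half-plane $\operatorname{Re}\vartheta>-\delta$. For the left side, this follows from Lemma 3(c), (2) and $|\arg B_j|<\pi/2$. The two sides agree for all sufficiently big real $\vartheta$, hence at $\vartheta=0$. ∎

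Suppose $R^{(k)}_{s,t}$ is $L^p$-bounded on $C_c(X_k)$. By the mean value inequality, $f\mapsto R^{(k)}_{s,t}f(z)$ is then a bounded functional, so $R_{s,t}(z,\cdot)\in L^q(\iota_k)$. Thus the bounded extension is still given by an absolutely convergent integral. We may therefore use Lemma 4 to compose these operators.

**Lemma 5.** For every $\varepsilon>0$, the kernel $B_{k+1}^{-\varepsilon}$ is positive definite on $X_k$.

*Proof.* For $z=(u,v)$ and $z'=(u',v')$ in $X_k$, the $k$-th principal block of $x(z,z')$ is the identity. Let $\eta,\eta'$ be the components of $u,u'$ in $\bigoplus_{i\le k}(V_{i,k+1})_{\mathbb C}$. Extend the trace form bilinearly. The Schur complement formula gives
$$B_{k+1}(z,z')=\psi(z)+\overline{\psi(z')}-L(z,z'),$$
where
$$\psi(z)=\frac{(u|e_{k+1})}{2i}+\frac{(\eta|\eta)}8,\qquad L(z,z')=\frac{(\eta|\bar\eta')}4+(\Phi(v,v')|e_{k+1}).$$
The Hermitian form $L$ is positive semidefinite. Hence $e^{-yB_{k+1}}$ is positive definite for $y>0$. Since $\operatorname{Re}B_{k+1}>0$, so is
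$$B_{k+1}^{-\varepsilon}=\Gamma(\varepsilon)^{-1}\int_0^\infty e^{-yB_{k+1}}y^{\varepsilon-1}\,dy.\qquad∎$$

## 4. Boundedness improves itself

Fix the large vector $N=(g,\dots,g)$ and put
$$\mathcal G_k=\{s\in\mathbb R^r:\ ps\text{ is large and }R^{(k)}_{s,N}\text{ is bounded on }L^p(X_k)\}.$$

**Proposition 6.** If $s\in\mathcal G_0$, there is $\tilde s\in\mathcal G_0$ with $\tilde s_j<s_j$ for all $j$.

*Proof.* **Step 1: $\mathcal G_k\subset\mathcal G_{k+1}$.** For holomorphic $F$ on $X_k$ and any real $\sigma$, we claim that
$$\|\rho^\sigma F\|_{L^p(X_{k+1})}\le C\|\rho^\sigma F\|_{L^p(X_k)}.\tag{8}$$
Let $E$ be a compact neighbourhood of $o$ in $X_k$. The mean value inequality and invariance give
$$|\rho^\sigma F|^p(\gamma o)\le C\int_{\gamma E}|\rho^\sigma F|^p\,d\iota_k,\qquad\gamma\in S_{k+1}.$$
Integrate with respect to left Haar measure on $S_{k+1}$, which corresponds to $\iota_{k+1}$. For each $\zeta$, the set $\{\gamma:\zeta\in\gamma E\}$ lies in a left translate of the compact set $\{\gamma:\gamma E\cap E\ne\emptyset\}$. This proves (8).

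Let $s\in\mathcal G_k$. By (8), the kernel $R_{s,N}$ defines a bounded map $L^p(X_k)\to L^p(X_{k+1})$. Its adjoint sends $C_c(X_{k+1})$ to functions $\rho^NF$ with $F$ holomorphic. Applying (8) with exponent $q$ shows that $R^{(k+1)}_{N,s}$ is bounded on $L^q(X_{k+1})$. Hence $s\in\mathcal G_{k+1}$.

**Step 2: lowering one coordinate.** Let $s\in\mathcal G_k$, and let $s^\varepsilon$ be $s$ with its $(k+1)$-st coordinate lowered by $\varepsilon$. We show that $s^\varepsilon\in\mathcal G_k$ for small $\varepsilon>0$. Take $\varepsilon$ so small that $ps^{2\varepsilon}$ is large.

Put $Q=R^{(k)}_{N,N}$, which is bounded by Lemma 3(c). Lemma 4 gives $R^{(k)}_{s,N}Q=cR^{(k)}_{s,N}$. If $F\in H_{s+N}$ and $\rho^sF\in L^p$, then (6) shows that $\rho^sF=c'R^{(k)}_{s,N}Q(\rho^sF)$. Therefore
$$\|\rho^sF\|_p\le C_0\|Q(\rho^sF)\|_p.\tag{9}$$
By the Marcinkiewicz–Zygmund theorem, applied to $R^{(k)}_{s,N}$, inequality (9) also holds for $\ell^2$-valued $F$. It plays the role of the Hardy inequality of [BBGRS].

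By Lemma 5, there is a holomorphic map $\kappa:X_k\to\ell^2$ with $\langle\kappa(z),\kappa(w)\rangle=B_{k+1}(z,w)^{-2\varepsilon}$. The vectors $M(z)=B_{k+1}(z,z)^\varepsilon\kappa(z)$ have norm one, and
$$\|M(z)-M(w)\|^2=2-2\operatorname{Re}\frac{B_{k+1}(z,z)^\varepsilon B_{k+1}(w,w)^\varepsilon}{B_{k+1}(z,w)^{2\varepsilon}}.$$
This function is symmetric, $S_k$-invariant and at most $4$. It tends to $0$ pointwise as $\varepsilon\to0$. By dominated convergence,
$$\delta(\varepsilon):=\int_{X_k}|R_{N,N}(o,w)|\,\|M(o)-M(w)\|\,d\iota_k(w)\longrightarrow0.$$
Schur's test gives, for every $u\in L^p(X_k)$,
$$\|Q(uM)-(Qu)M\|_{L^p(\ell^2)}\le\delta(\varepsilon)\|u\|_p.\tag{10}$$

Now take $f\in C_c(X_k)$ and write $u=R^{(k)}_{s^\varepsilon,N}f=\rho^{s^\varepsilon}F$. By (2), $|F|\le C_f|B^{-s^\varepsilon-N}(\cdot,o)|$. We apply Lemma 3(c) twice:

* with $(\sigma,\tau)=(pN,ps^\varepsilon)$, it gives $u\in L^p$;
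* with $(\sigma,\tau)=(s+N,s^{2\varepsilon}+N)$, it shows that $F\kappa$ lies in the $\ell^2$-valued space $H_{s+N}$.

Since $uM=\rho^sF\kappa$, inequalities (9) and (10) yield
$$\|u\|_p\le C_0\|Qu\|_p+C_0\delta(\varepsilon)\|u\|_p.$$
The constant $C_0$ does not depend on $\varepsilon$, and $\|u\|_p<\infty$. So for small $\varepsilon$ we get $\|u\|_p\le2C_0\|Qu\|_p$. Lemma 4 gives $Qu=cQf$, and hence $\|u\|_p\le C\|f\|_p$. Thus $s^\varepsilon\in\mathcal G_k$.

**Step 3: combining base and fibre.** Let $s\in\mathcal G_k$ and $\tilde s\in\mathcal G_{k+1}$. We show that
$$s''=(s_1,\dots,s_{k+1},\tilde s_{k+2},\dots,\tilde s_r)\in\mathcal G_k.$$
For $f\in C_c(X_k)$, Lemma 4 on $X_{k+1}$ gives
$$R^{(k+1)}_{\tilde s,N}\Big(\big(R^{(k)}_{s,N}f\big)\big|_{X_{k+1}}\Big)=c\,\big(R^{(k)}_{s'',N}f\big)\big|_{X_{k+1}}.$$
Hence
$$\int_{X_{k+1}}|R^{(k)}_{s'',N}f|^p\,d\iota_{k+1}\le C\int_{X_{k+1}}|R^{(k)}_{s,N}f|^p\,d\iota_{k+1}.$$
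Apply this to $f\circ\gamma$ with $\gamma\in S_k$. The image of $\iota_{k+1}$ under $\gamma$ is a constant multiple of $\rho^{-g}$ times Lebesgue measure on $\gamma X_{k+1}$, and this constant cancels. So the inequality holds with the same $C$ on every fibre of $\Pi_{k+1}$ in $X_k$. Fubini's theorem gives $\|R^{(k)}_{s'',N}f\|_p\le C\|R^{(k)}_{s,N}f\|_p$, as required.

**Step 4: induction.** We show by downward induction on $k$ that every $s\in\mathcal G_k$ admits $\tilde s\in\mathcal G_k$ with $\tilde s_j<s_j$ for all $j>k$. For $k=r-1$, this is Step 2. For smaller $k$, Step 1 and the induction hypothesis give an element of $\mathcal G_{k+1}$ whose coordinates of index $j>k+1$ are smaller than those of $s$. Combine it with $s^\varepsilon\in\mathcal G_k$ by Step 3. ∎

We return to $\Omega$, with invariant measure $d\iota=h(z,z)^{-g}dv$. For scalars $s,t$, put
$$R^\Omega_{s,t}(z,w)=h(z,z)^s\,h(z,w)^{-s-t}\,h(w,w)^t.$$
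The following transference argument is due to Békollé and Bonami [BB].

**Lemma 7.** $R^\Omega_{s,t}$ is bounded on $L^p(\Omega,\iota)$ if and only if $R_{s,t}$ is bounded on $L^p(D,\iota)$.

*Proof.* By (5),
$$R_{s,t}(\mathfrak c\zeta,\mathfrak c\omega)=\varpi(\zeta)\,R^\Omega_{s,t}(\zeta,\omega)\,\varpi(\omega)^{-1},\qquad\varpi=h(\cdot,e)^{s+t}|h(\cdot,e)|^{-2s}.\tag{11}$$

If $R^\Omega_{s,t}$ is bounded, then $\|wR_{s,t}f\|_p\le C\|wf\|_p$ for $w=|B^{t-s}(\cdot,o)|$. The dilations $(u,v)\mapsto(\varepsilon u,\sqrt\varepsilon v)$ belong to $S$. So the same estimate holds for the weights $w(\varepsilon u,\sqrt\varepsilon v)$. These converge locally uniformly to a positive constant as $\varepsilon\to0$, and Fatou's lemma shows that $R_{s,t}$ is bounded.

Conversely, suppose $R_{s,t}$ is bounded. Let $K$ be the connected group of linear automorphisms of $\Omega$. By (11) and $K$-invariance, $1_OR^\Omega_{s,t}1_O$ is bounded for each set
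$$O=\{\zeta\in\overline\Omega:|h(\zeta,\gamma e)|>\delta\},\qquad\gamma\in K,\ \delta>0.$$
For each $\zeta$, the function $\gamma\mapsto h(\zeta,\gamma e)$ is real analytic on $K$. It is not identically zero, since its mean over the central circle is $1$. A product of two such functions is therefore not identically zero, so the relatively open sets $O\times O$ cover $\overline\Omega\times\overline\Omega$. By compactness, $\Omega$ has a finite Borel partition $(Y_i)$ such that each $Y_i\times Y_j$ lies in some $O\times O$. Summing the operators $1_{Y_i}R^\Omega_{s,t}1_{Y_j}$ finishes the proof. ∎

Define $\nu^*$ by $\alpha=\nu/p+\nu^*/q$. From now on, put
$$s=\frac{\nu+g}p,\qquad t=\frac{\nu^*+g}q,\qquad\lambda=s+t=\alpha+g.$$
Multiplication by $h(z,z)^s$ identifies $P_\alpha$ on $L^p_\nu$ with a multiple of $R^\Omega_{s,t}$ on $L^p(\iota)$. In particular, by Lemmas 3(b) and 7, $(\alpha,\nu,p)\in\mathcal O$ whenever $\nu+1>(p-2)_+m$ and $\nu^*+1>(q-2)_+m$.

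**Proof of Theorem 2.** Let $(\alpha,\nu,p)\in\mathcal O$. By duality, $P_\alpha$ is bounded on $L^q(h^{\nu^*}dv)$. It maps a nonzero, nonnegative, circularly symmetric function in $C_c(\Omega)$ to a nonzero constant. Hence $\nu^*>-1$. So $ps$, $qt$ and $s+t$ are all large.

By Lemmas 7, 3(c) and 4, the operator $R_{s,N}=cR_{s,t}R_{N,N}$ is bounded on $L^p(D)$. Thus $s\in\mathcal G_0$. Take $\tilde s$ from Proposition 6, and fix $\theta\in(0,1)$ so small that $\tilde s+(s-\tilde s)/\theta$ is large.

For $(\hat p,\hat s,\hat t)$ close to $(p,s,t)$, define $\sigma$ and $p_1$ by
$$\hat s=(1-\theta)\tilde s+\theta\sigma,\qquad\frac1{\hat p}=\frac{1-\theta}p+\frac\theta{p_1}.$$
Then $\sigma$ is large and $1<p_1<\infty$. Choose a scalar $L$ such that $L-\tilde s$ and $L-\sigma$ are large.

The operator $R_{\tilde s,L-\tilde s}=cR_{\tilde s,N}R_{N,L-\tilde s}$ is bounded on $L^p$. The operator $R_{\sigma,L-\sigma}$ is bounded on $L^{p_1}$. Since $R_{\sigma,L-\sigma}=\rho^\sigma R_{0,L}\rho^{-\sigma}$, Stein–Weiss interpolation with change of measure shows that $R_{\hat s,L-\hat s}$ is bounded on $L^{\hat p}$.

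Apply the same argument to $(q,t)$ and take adjoints. This shows that $R_{L'-\hat t,\hat t}$ is bounded on $L^{\hat p}$ for some $L'$ with $L'-\hat t$ large. Since $\hat s+\hat t$ is large, Lemma 4 shows that
$$R_{\hat s,\hat t}=c\,R_{\hat s,L-\hat s}\,R_{L'-\hat t,\hat t}$$
is bounded on $L^{\hat p}$. Lemma 7 completes the proof. ∎

## 5. Proof of Theorem 1(1)

For the rest of the paper, fix $(\alpha,\nu,p)\in\mathcal O$ and write $P=P_\alpha$.

The space $\Omega$ has finite asymptotic dimension ([CG]; see [H19, Section 2]). Thus there is $N_0$ with the following property. For every $\ell>1$, there is a Borel partition $(E_j)$ of $\Omega$ into sets of uniformly bounded diameter, such that every point lies in at most $N_0$ of the sets $E_j^\ell=\{z:\operatorname{dist}(z,E_j)\le\ell\}$. Put
$$\Theta_\ell(A)=\sum_j1_{E_j^\ell}A1_{E_j}.$$
On any weighted $L^p$ space and for any index set $J$, Hölder's inequality gives
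$$\Big\|\sum_{j\in J}1_{E_j^\ell}A1_{E_j}\Big\|\le N_0\sup_{j\in J}\big\|1_{E_j^\ell}A1_{E_j}\big\|.\tag{12}$$
Each $\Theta_\ell(A)$ is a band operator, and $\Theta_\ell$ fixes band operators of width less than $\ell$. Therefore
$$A\text{ is band-dominated}\iff\|A-\Theta_\ell(A)\|\to0\quad(\ell\to\infty).\tag{13}$$

For scalar $\sigma$, let $Z_{\ell,\sigma}=(\mathrm{id}-\Theta_\ell)(R^\Omega_{\sigma,\lambda-\sigma})$. Its kernel is dominated by $|R^\Omega_{\sigma,\lambda-\sigma}|\,1_{\operatorname{dist}(z,w)>\ell}$.

Choose $\lambda'$ with $g-1<\lambda'<\lambda$. The kernel
$$|R^\Omega_{\lambda'/2,\lambda'/2}(z,w)|=h(\phi_zw,\phi_zw)^{\lambda'/2}$$
defines a bounded operator on $L^2(\iota)$, by Lemma 3(b) and (11), where now $|\varpi|=1$. Hence
$$\|Z_{\ell,\lambda/2}\|_{L^2\to L^2}\le C\sup_{\operatorname{dist}(0,\zeta)>\ell}h(\zeta,\zeta)^{(\lambda-\lambda')/2}\longrightarrow0.$$

By Theorem 2, we can write
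$$(1/p,s)=\theta\,(1/2,\lambda/2)+(1-\theta)\,(1/p_1,s_1)$$
with $0<\theta<1$ and $R^\Omega_{s_1,\lambda-s_1}$ bounded on $L^{p_1}(\iota)$. By (12), the operators $Z_{\ell,s_1}$ are bounded on $L^{p_1}(\iota)$ uniformly in $\ell$. Since $Z_{\ell,\sigma}=h^\sigma Z_{\ell,0}h^{-\sigma}$, Stein–Weiss interpolation gives $\|Z_{\ell,s}\|_{L^p\to L^p}\to0$. By (13), $P$ is band-dominated. ∎

## 6. Proof of Theorem 1(2)

We first collect some consequences of the boundedness of $P$. The pairing $\langle F,G\rangle=\int F\bar G\,dv_\alpha$ makes $L^p_\nu$ and $L^q_{\nu^*}$ dual to each other. On each of them, $P$ is a bounded projection onto the holomorphic subspace, since it fixes the polynomials, which are dense there. Thus $A^p_\nu$ and $A^q_{\nu^*}$ are dual to each other. We identify $\mathcal L(A^p_\nu)$, up to equivalence of norms, with the bounded sesquilinear forms on $A^p_\nu\times A^q_{\nu^*}$. For compact $E$, the operators $1_EP$ and $P1_E$ are compact, by Montel's theorem and duality.

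Let $U'_z$ be defined like $U_z$, with $t$ in place of $s$. These maps are isometric involutions of $L^p_\nu$ and $L^q_{\nu^*}$ respectively, and
$$(U_zF)(\zeta)\,\overline{(U'_zG)(\zeta)}=\theta_z(\zeta)\,J_z(\zeta)\,(F\bar G)(\phi_z\zeta).\tag{14}$$
Here $J_z=h(z,z)^\lambda|h(\cdot,z)|^{-2\lambda}$ is the Jacobian of $\phi_z$ for $v_\alpha$, and $\theta_z=e^{2i(t-s)\arg h(\cdot,z)}$. Since $h$ has no zeros on $\Omega\times\overline\Omega$, the family $(\theta_z)$ is equicontinuous on compact sets.

Let $\mathfrak T_0\subset\mathfrak T$ be the closure of $\{T_f:f\in\mathrm{BUC}\}$. By part (1), $T_fP=PM_fP$ is band-dominated, so every element of $\mathfrak T$ is band-dominated. It remains to prove that $PA|_{A^p_\nu}\in\mathfrak T_0$ for every band operator $A$ on $L^p_\nu$. We adapt Xia's idea of differentiating discrete sums [X]; see also [WZ].

**Step 1: discrete forms.** Let $(z_i)$ be a maximal $1$-separated sequence in $\Omega$. Write $\phi_i,U_i,U'_i,\theta_i$ for the objects attached to $z_i$. For compact $E$, the sets $\phi_i(E)$ have bounded overlap. The mean value inequality therefore gives
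$$\sum_i\sup_E|U_iF|^p\le C_E\|F\|^p,\qquad\sum_i\sup_E|U'_iG|^q\le C_E\|G\|^q\tag{15}$$
for $F\in A^p_\nu$ and $G\in A^q_{\nu^*}$. For a bounded sequence $\mathbf c=(c_i)$, define
$$\Psi_{\mathbf c}(\zeta,\omega)(F,G)=\sum_ic_i\,(U_iF)(\zeta)\,\overline{(U'_iG)(\omega)}.$$
By (15), $\Psi_{\mathbf c}$ is a locally bounded function with values in $\mathcal L(A^p_\nu)$. It is holomorphic in $(\zeta,\bar\omega)$ when evaluated at each pair $(F,G)$, hence holomorphic in norm.

For $\chi\in C_c(\Omega)$, identity (14) gives
$$\int\chi(\zeta)\,\Psi_{\mathbf c}(\zeta,\zeta)\,dv_\alpha(\zeta)=T_f,\qquad f=\sum_ic_i\,(\chi\theta_i)\circ\phi_i\in\mathrm{BUC}.$$
Letting $\chi\,dv_\alpha$ concentrate at a point shows that $\Psi_{\mathbf c}(\zeta,\zeta)\in\mathfrak T_0$ for all $\zeta$.

A function holomorphic in $(\zeta,\bar\omega)$ that vanishes for $\zeta=\omega$ vanishes identically. Applying this in the quotient space $\mathcal L(A^p_\nu)/\mathfrak T_0$, we get $\Psi_{\mathbf c}(\zeta,\omega)\in\mathfrak T_0$ for all $\zeta,\omega$. Differentiating at $(0,0)$ shows that every form
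$$\sum_ic_i\,\partial^\beta(U_iF)(0)\,\overline{\partial^\gamma(U'_iG)(0)}\tag{16}$$
belongs to $\mathfrak T_0$.

**Step 2: band operators.** Let $A$ have band width at most $\omega_0$. Choose a Borel partition $(Y_i)$ of $\Omega$ with $Y_i$ contained in the ball of radius $1$ about $z_i$. Let $E$ be the closed ball of radius $\omega_0+2$ about $0$. Then
$$\langle AF,G\rangle=\sum_ia_i(U_iF,U'_iG),\qquad a_i(F_0,G_0)=\big\langle A1_{Y_i}U_iF_0,\ 1_{\phi_i(E)}U'_iG_0\big\rangle.$$
These forms satisfy $|a_i(F_0,G_0)|\le C\sup_E|F_0|\,\sup_E|G_0|$, uniformly in $i$.

Choose $r_0<r_1<1$ with $E\subset r_0\Omega$. Let $S_n$ be the Taylor polynomial of degree $n$ at $0$. Cauchy's estimates on complex lines through $0$ give, for holomorphic $F_0$,
$$\sup_E|F_0-S_nF_0|\le C(r_0/r_1)^n\sup_{r_1\overline\Omega}|F_0|.$$
By (15) and Hölder's inequality, the forms $\sum_ia_i(S_nU_iF,S_nU'_iG)$ converge in norm to $\langle AF,G\rangle$. Each of them is a finite sum of forms (16), with the bounded coefficients $c_i=a_i(\zeta^\beta,\zeta^\gamma)/(\beta!\,\gamma!)$. Hence $PA|_{A^p_\nu}\in\mathfrak T_0$. ∎

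## 7. Proof of Theorem 1(3)

Put $k_z=h(z,z)^th(\cdot,z)^{-\lambda}$ and $k'_z=h(z,z)^sh(\cdot,z)^{-\lambda}$. Then
$$\langle F,k'_z\rangle=(U_zF)(0),\qquad\langle k_z,G\rangle=\overline{(U'_zG)(0)}.$$
By duality, $(k_z)$ is bounded in $A^p_\nu$ and $(k'_z)$ is bounded in $A^q_{\nu^*}$. Moreover $\mathcal BA(z)=\langle Ak_z,k'_z\rangle$.

Suppose $A$ is compact. Then $AP$ is compact, hence band-dominated, so $A\in\mathfrak T$ by part (2). As $z\to\partial\Omega$, the bounded family $k_z$ tends to $0$ pointwise, hence weakly. Therefore $\mathcal BA(z)\to0$.

Conversely, let $A\in\mathfrak T$ with $\mathcal BA\to0$ at $\partial\Omega$. We use the standard polarization argument (cf. [Su, H19]). Define $e_{z,\omega}\in A^p_\nu$ by $\langle e_{z,\omega},G\rangle=\overline{(U'_zG)(\omega)}$, and put
$$\psi_z(\zeta,\omega)=(U_zAe_{z,\omega})(\zeta).$$
This function is holomorphic in $(\zeta,\bar\omega)$. The transformation rule $h(\phi_z\zeta,\phi_z\zeta)=h(z,z)h(\zeta,\zeta)|h(\zeta,z)|^{-2}$ gives
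$$|\psi_z(\zeta,\omega)|=h(\zeta,\zeta)^{-s}h(\omega,\omega)^{-t}\,\big|\langle Ak_{\phi_z\omega},k'_{\phi_z\zeta}\rangle\big|.$$
So $(\psi_z)$ is a normal family. Each of its limits as $z\to\partial\Omega$ vanishes on the diagonal, hence identically. Consequently, for every $R>0$,
$$\sup\big\{|\langle Ak_y,k'_x\rangle|:\operatorname{dist}(x,z)\le R,\ \operatorname{dist}(y,z)\le R\big\}\longrightarrow0\qquad(z\to\partial\Omega).\tag{17}$$

For compactly supported $f\in L^p_\nu$,
$$h(x,x)^s(APf)(x)=c_\alpha\int\langle Ak_y,k'_x\rangle\,h(y,y)^sf(y)\,d\iota(y).$$
Fix $\ell$. The sets $E_j^\ell$ lie in balls of a fixed radius, hence of fixed $\iota$-measure, whose centres tend to $\partial\Omega$. By (17), $\|1_{E_j^\ell}AP1_{E_j}\|\to0$ as $j\to\infty$. Each of these operators is compact, so $\Theta_\ell(AP)$ is compact by (12). By (13), $AP$ is compact, and hence so is $A$. ∎

## 8. Proof of Theorem 1(4)

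We use the following theorem of Hagger and Seifert [HS, Theorem 4.38].

> Let $X$ be an unbounded proper metric space of bounded geometry and finite asymptotic dimension, with a Radon measure $\mu$ and a base point $z_0$. Assume:
>
> (i) $P$ is a band-dominated projection on $L^p(\mu)$, and $1_EP$ and $P1_E$ are compact for all compact $E$.
>
> (ii) There are bijective isometries $\phi_z$ with $\phi_z(z_0)=z$ and $\mu\circ\phi_z$ equivalent to $\mu$, and measurable functions $h_z$ with $|h_z|^p=d(\mu\circ\phi_z)/d\mu$. For almost every $y$, both $\phi_z(y)$ and $h_z(y)$ are continuous in $z$.
>
> (iii) With $U_zf=(f\circ\phi_z)h_z$, the map $z\mapsto1_EU_zPU_z^{-1}1_{E'}$ extends continuously to $\beta X$ for all compact $E,E'$.
>
> Then a band-dominated operator $A$ on $\operatorname{ran}P$ is Fredholm if and only if, for every $x\in\beta X\setminus X$, the limit of $U_zAPU_z^{-1}$ as $z\to x$ is invertible on the range of $P_x=\lim_{z\to x}U_zPU_z^{-1}$.

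Take $X=\Omega$ and $\mu=v_\nu$. The geometric hypotheses and (ii) hold for all $p$ and $\nu$; the continuity of $z\mapsto\phi_z(y)$ is [H19, Lemma 5]. Hypothesis (i) was proved in Sections 5 and 6.

For (iii), the transformation rule
$$h(\phi_z\zeta,\phi_z\omega)=\frac{h(z,z)\,h(\zeta,\omega)}{h(\zeta,z)\,h(z,\omega)}$$
shows that the kernel of $U_zPU_z$ with respect to $v_\alpha$ is
$$h(\zeta,z)^{t-s}\,h(\zeta,\omega)^{-\lambda}\,h(\omega,z)^{s-t}.$$
This kernel is continuous in $(\zeta,\omega,z)\in E\times E'\times\overline\Omega$. The map in (iii) therefore extends norm-continuously to $\overline\Omega$, and hence to $\beta\Omega$.

Finally, each $U_zPU_z$ maps into $A^p_\nu$ and is the identity there. Both properties pass to weak limits, so $\operatorname{ran}P_x=A^p_\nu$. The limit operators of the quoted theorem are thus the operators $A_x$ of Section 1. This proves the Fredholm criterion. Applying it to $A$ minus scalar multiples of the identity gives the formula for the essential spectrum. ∎
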